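\documentclass[oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\ts}{\theta^\star}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ip}{I_\perp}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title[Efficient drift estimation without a sampling condition]{Efficient drift estimation for L\'evy-driven SDE's with unknown jumps and no sampling condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the drift parameter of a L\'evy-driven stochastic differential equation with periodic coefficients from $n$ observations with step $\Delta_n$, when the law of the L\'evy process is unknown. We construct an estimator that attains the semiparametric efficiency bound for continuous observations as soon as $\Delta_n\to0$ and $n\Delta_n\to\infty$. No relation between $n$ and $\Delta_n$ is required, and the small jumps are unrestricted. For additive jumps the result holds in every dimension and for every L\'evy measure. For scalar equations it holds with Lipschitz coefficients, a state-dependent jump coefficient and an exponential moment. At a fixed small step the same estimator is $\sqrt n$-consistent, asymptotically normal and nearly efficient. The method replaces jump filtering by an exact identity on the slow spectral subspace of the transition operator. Efficiency follows from Keldysh's completeness theorem.
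\end{abstract}

\maketitle

\section{Introduction}

Equations driven by L\'evy processes describe systems in which continuous fluctuations coexist with sudden shocks. The drift often has a parametric form dictated by the application, while little is known about the law of the shocks. We consider the $\R^d$-valued process
\begin{equation}\label{sde}
X_t=X_0+\int_0^tb(\theta,X_u)\,du+\int_0^t\sigma(X_u)\,dW_u+\int_0^t\gamma(X_{u-})\,dL_u ,
\end{equation}
where $W$ is a Brownian motion and $L$ is a L\'evy process with unknown triplet. The data are $X_0,X_{\Delta_n},\dots,X_{n\Delta_n}$, and $T=n\Delta_n\to\infty$. The question is how fast $\Delta_n$ has to decrease, and how tame the small jumps have to be, for $\theta$ to be estimated efficiently.

Without jumps, the condition $n\Delta_n^3\to0$ of Florens-Zmirou \cite{FZ} was relaxed by Kessler \cite{Ke} to $n\Delta_n^k\to0$ for some $k$. With jumps, Shimizu and Yoshida \cite{SY} and Masuda \cite{Ma} need at least $n\Delta_n^2\to0$. Extending Mai \cite{Mai}, Gloter, Loukianova and Mai \cite{GLM} discard large increments and obtain an efficient estimator that does not use the L\'evy measure. Their jumps have finite variation. They need $n\Delta_n^{3-\eps}\to0$ for a bounded L\'evy density, and $n\Delta_n^{2-\alpha-\eps}\to0$ for tempered $\alpha$-stable jumps with $\alpha<1$. They expected the first condition to be unavoidable and suggested that $\alpha\ge1$ might be within reach.

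Amorino and Gloter \cite{AG} removed the sampling condition and allowed infinite variation. Their contrast is centred at a conditional expectation under the model, so it requires the L\'evy measure to be known. Its explicit version is for finite activity and needs $n\Delta_n^k\to0$. Unknown jumps of infinite variation are treated by Mies \cite{Mi} under a symmetry assumption, and by Cheng \cite{Ch} for locally stable jumps of index below $8/5$ with $n\Delta_n^2\to0$. To our knowledge, every efficiency result for a nonlinear drift with unknown jumps requires a polynomial decay of $\Delta_n$.

We show that, for periodic coefficients, no sampling condition and no condition on the small jumps is needed. Our estimator does not use the law of $L$. It is efficient for every sequence $\Delta_n\to0$, for instance $\Delta_n=1/\log\log n$ (Theorem \ref{main}). It is still asymptotically normal at rate $\sqrt T$ when the step is small but fixed (Theorem \ref{fixed}). Its asymptotic variance cannot be improved even by observing the whole path (Theorem \ref{lower}).

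Sampling conditions come from expanding the transition operator $P_\Delta=e^{\Delta A}$ in powers of $\Delta$. The remainder depends on the unknown jumps, and for slow meshes it exceeds $T^{-1/2}$ at every order. We use three facts in place of such an expansion.
\begin{enumerate}
\item On the spectral subspace of the eigenvalues $|\lambda|<\rho\le1/\Delta$, the relation $A=\Delta^{-1}\log P_\Delta$ is exact and stable. We call the projection on this subspace a \emph{spectral filter}.
\item On exponentials or monomials of the increment, the jump part of $A$ acts through finitely many unknown numbers. These can be eliminated exactly.
\item Although $A$ is not self-adjoint, its root vectors are complete, by a theorem of Keldysh \cite{Kel}. Hence the filter loses no information as $\rho\to\infty$.
\end{enumerate}

Using eigenfunctions to avoid discretization bias goes back to Hansen, Scheinkman and Touzi \cite{HST}, Kessler and S\o rensen \cite{KS}, Gobet, Hoffmann and Rei\ss\ \cite{GHR}, and Crommelin and Vanden-Eijnden \cite{CV}, all for diffusions without jumps. The one-step correction with sample splitting is classical \cite{Sc}. What is new here is the exact elimination of the L\'evy measure and the proof that this costs nothing beyond the semiparametric bound.

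Our setting does not contain that of \cite{GLM}. Periodicity, as in \cite{NR}, replaces their dissipativity assumption. The sampling is equidistant and $\gamma$ is known. We do not know whether Theorem \ref{main} holds for dissipative drifts on $\R$, where we have no proof of completeness.

Section \ref{S2} gives the assumptions, and Section \ref{S3} the estimator and the main results. Section \ref{S4} states the properties of the spectral filter, and Section \ref{S5} gives examples. Sections \ref{S6} and \ref{S7} prove the results of Sections \ref{S3} and \ref{S4}. Section \ref{S8} contains auxiliary results.

\section{Model, assumptions and ergodicity}\label{S2}

The parameter set $\Theta\subset\R^p$ is compact and the true value $\ts$ is an interior point. The triplet of $L$ is $(c,\Sigma,\nu)$, with truncation $\mathbf 1_{|z|\le1}$. The variables $X_0$, $W$, $L$ are independent. The functions $b,\sigma,\gamma$ are known and $(c,\Sigma,\nu)$ is not. We equip $\TT^d=(\R/2\pi\mathbb Z)^d$ with the normalized Lebesgue measure and put $s=\lfloor d/2\rfloor+1$.

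\subsection{Assumptions} The following hold throughout.

\begin{assumption}[Regularity]
The functions $b(\theta,\cdot)$, $\sigma$, $\gamma$ are periodic and belong to $W^{s,\infty}(\TT^d)$. The map $\theta\mapsto b(\theta,\cdot)$ is $C^2$ from a neighbourhood of $\Theta$ into $C(\TT^d)$.
\end{assumption}

For $d=1$ the coefficients are thus only required to be Lipschitz in $x$.

\begin{assumption}[Jumps] One of the following holds.

\emph{Additive case:} $\gamma=\Id$. Nothing is assumed about $\nu$.

\emph{Scalar case:} $d=1$, $\inf|\gamma|>0$, and $\int_{|z|>1}e^{\delta|z|}\nu(dz)<\infty$ for some $\delta>0$.
\end{assumption}

\begin{assumption}[Non-degeneracy]
The matrix $a=\sigma\sigma^\top+\gamma\Sigma\gamma^\top$ is everywhere positive definite.
\end{assumption}

Write $\dot b=\partial_\theta b(\ts,\cdot)$, a $d\times p$ matrix. A drift of the form $\gamma u$ with $u\in\R^d$ can be absorbed in $L$, so it must be excluded.

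\begin{assumption}[Identifiability]\label{ident}
For $\theta\ne\ts$ and $\vartheta\in\R^p\setminus\{0\}$, neither $b(\theta,\cdot)-b(\ts,\cdot)$ nor $\dot b\vartheta$ is of the form $\gamma u$ with $u\in\R^d$.
\end{assumption}

\subsection{Ergodic properties of solutions}

\begin{lem}\label{erg}
The process $X$ modulo $2\pi$ has a unique invariant law. Its density $\mu$ belongs to $H^s(\TT^d)$ and is strictly positive. There are $c_0,C>0$ such that
\[
\operatorname{Var}_\mu\big(E_\cdot f(X_t)\big)\le e^{-c_0t}\operatorname{Var}_\mu(f),\qquad
\sup_x\|\mathbb P_x(X_t \bmod 2\pi\in\cdot)-\mu\|_{TV}\le Ce^{-c_0t}.
\]
\end{lem}

For known $L$ the Fisher information is $I=\int\dot b^\top a^{-1}\dot b\,\mu$. For unknown $L$ we project out $\gamma$:
\[
\dot b_\perp=\dot b-\gamma\Big(\int\gamma^\top a^{-1}\gamma\,\mu\Big)^{-1}\int\gamma^\top a^{-1}\dot b\,\mu,\qquad
\Ip=\int\dot b_\perp^\top a^{-1}\dot b_\perp\,\mu,\qquad \Phi=\Ip^{-1}\dot b_\perp^\top a^{-1}.
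\]
The matrix $\Ip$ is invertible by Assumption \ref{ident}, and
\begin{equation}\label{Phi}
\int\Phi\gamma\,\mu=0,\qquad\int\Phi\dot b\,\mu=\Id,\qquad\int\Phi a\Phi^\top\mu=\Ip^{-1}.
\end{equation}
We denote by $M$ the continuous martingale part of $X$, so that $d\langle M\rangle_t=a(X_t)dt$.

\section{Construction of the estimator and main results}\label{S3}

\subsection{Construction of the estimator}

For each integer $m\ge1$ we define a space $E_m$, commuting matrices $N_1,\dots,N_d$, a vector $v$ and a matrix function $\chi$. The $e_j$ are the standard basis vectors.
\begin{itemize}
\item Additive case: $E_m=\C^d$, $N_j=im\,e_je_j^\top$, $v=(1,\dots,1)^\top$ and $\chi=\Id$.
\item Scalar case: $E_m=\C^{m+1}$ with basis $e_0,\dots,e_m$. Here $N_1e_l=e_{l+1}/m$ for $l<m$, $N_1e_m=0$, $v=e_0$ and $\chi=\operatorname{diag}(1,\gamma,\dots,\gamma^m)$.
\end{itemize}
Put $G(z)=\exp(\sum_jz_jN_j)$. The coordinates of $G(z)v$ are $e^{imz_j}$ in the first case and $z^l/(m^ll!)$ in the second. The dependence on $m$ is left implicit.

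Let $\HH=L^2(\TT^d;E_m)$, with norm $\|\cdot\|$ and \emph{bilinear} pairing $\langle g,u\rangle=\int g^\top u$. Transposes of operators refer to this pairing. The operators
\[
P_tu(x)=E_x\big[G(X_t-x)u(X_t)\big]
\]
form a semigroup on $\HH$ (Lemma \ref{semi}), with generator $A$. By It\^o's formula, applied with the constant function $v$,
\begin{equation}\label{Av}
Av=f_{\ts}+\chi\eta^\star,\qquad f_\theta=\sum_jb_j(\theta,\cdot)N_jv+\tfrac12\sum_{j,k}(\sigma\sigma^\top)_{jk}N_jN_kv .
\end{equation}
In the additive case $\eta^\star_j=\psi(me_j)$, where $Ee^{ik\cdot L_1}=e^{\psi(k)}$. In the scalar case $\eta^\star_l=\kappa_l/(m^ll!)$, where $\kappa_l$ is the $l$th cumulant of $L_1$ and $\kappa_0=0$. Thus $L$ enters \eqref{Av} only through the vector $\eta^\star\in E_m$. We write $\dot f_\theta=\partial_\theta f_\theta$ and $\dot f=\dot f_{\ts}$.

\medskip\noindent\emph{Splitting the sample.} Set
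\[
\ell=\log T,\qquad h=\Delta_n\lceil1/(\ell\Delta_n)\rceil,\qquad J=\lfloor T/\ell^3\rfloor,\qquad K=\lceil T^{1/(2s+d)}\rceil .
\]
Then $1/\ell\le h\le\Delta_n+1/\ell$. With $t_j=jh(\lceil\ell^2/h\rceil+1)$, the pilot pairs are $(Y_j,Y_j')=(X_{t_j},X_{t_j+h})$ for $1\le j\le2J$. The main sample is $X_i'=X_{t_{2J+1}+ih}$ for $0\le i\le n'$, with $n'$ maximal. For bounded $\Delta_n$ we have $n'h/T\to1$.

\medskip\noindent\emph{Step 1: the transition operator.} Let $S_K$ be the projection on the Fourier modes $|k|_\infty\le K$, and $\mathcal D_K$ its convolution kernel. Put
\[
\tilde\mu=\max\Big(\frac1J\sum_{j\le J}\mathcal D_K(\cdot-Y_j),\frac1\ell\Big),\qquad
\tilde Qu=\frac1J\sum_{j\le J}\mathcal D_K(\cdot-Y_j)\,G(Y_j'-Y_j)(S_Ku)(Y_j'),
\]
and $\tilde P=\tilde\mu^{-1}\tilde Q$. This is an operator of finite rank.

\medskip\noindent\emph{Step 2: the spectral filter.} For $0<\rho\le1/h$ we use the notation
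\[
\oint F=\frac1{2\pi i}\int_{|\zeta|=\rho}F(\zeta)\,he^{h\zeta}\,d\zeta .
\]
The total variation of this measure is less than $3$. Define
\[
\tilde R(\zeta)=(e^{h\zeta}-\tilde P)^{-1},\qquad\tilde\Pi=\oint\tilde R,\qquad
\tilde U(\theta,\eta)=\oint\tilde R(\zeta)(\zeta v-f_\theta-\chi\eta).
\]
Since $\zeta\mapsto e^{h\zeta}$ is injective on the disc, $\tilde\Pi$ is a Riesz projection of $\tilde P$. A pair $(m,\rho)$ is \emph{admissible} if $m\le\log\ell$, if $\rho\in[1,1/h]$ is rational with denominator at most $\ell$, and if
\[
\sup_{|\zeta|=\rho}\|\tilde R(\zeta)\|\le\ell^2,\qquad\|\tilde\Pi\chi\eta\|\ge|\eta|/\ell\quad\text{for all }\eta\in E_m .
\]
Let $\tilde\theta\in\Theta$ minimize $\max_{(m,\rho)}\min_\eta\|\tilde U(\theta,\eta)\|$, the maximum being over admissible pairs. For each pair let $\tilde\eta$ be the inner minimizer at $\tilde\theta$, and put $\tilde y(\zeta)=\tilde R(\zeta)(\zeta v-f_{\tilde\theta}-\chi\tilde\eta)$.

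\medskip\noindent\emph{Step 3: the weights.} For an admissible pair, call $g=(g_1,\dots,g_p)\in(\Ran\tilde\Pi^\top)^p$ \emph{feasible} if
\[
\|g\|\le\ell,\qquad\langle g,\chi\rangle=0,\qquad\re\langle g,\dot f_{\tilde\theta}\rangle=\Id .
\]
Define the $\R^p$-valued function
\begin{equation}\label{xi}
\xi_g(x,x')=\re\oint\frac{(\tilde R^\top g)(x)^\top}{\tilde\mu(x)}\Big[G(x'-x)\,\tilde y(x')-(\tilde P\tilde y)(x)\Big]
\end{equation}
and $\tilde V_g=\frac hJ\sum_{J<j\le2J}(\xi_g\xi_g^\top)(Y_j,Y_j')$. Choose the admissible pair and the feasible $\hat g$ that minimize $\tr\tilde V_g$. For each pair this is a convex quadratic problem in finite dimension.

\medskip\noindent\emph{Step 4: the estimator.} With this choice, put $\hat V_n=\tilde V_{\hat g}$ and
\begin{equation}\label{est}
\hat\theta_n=\tilde\theta+\re\langle\hat g,\tilde U(\tilde\theta,\tilde\eta)\rangle+\frac1{n'}\sum_{i=1}^{n'}\xi_{\hat g}(X_{i-1}',X_i').
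\end{equation}
Minimizers are chosen measurably. If there is no feasible choice, $\hat\theta_n$ and $\hat V_n$ are arbitrary.

\subsection{Main results}

\begin{thm}[Efficiency for every vanishing step]\label{main}
If $\Delta_n\to0$ and $T=n\Delta_n\to\infty$, then $\hat V_n\to\Ip^{-1}$ in probability and
\[
\sqrt T(\hat\theta_n-\ts)=\frac1{\sqrt T}\int_0^T\Phi(X_t)\,dM_t+o_P(1)\ \xrightarrow{\ \mathcal L\ }\ \mathcal N(0,\Ip^{-1}).
\]
\end{thm}

\begin{thm}[Asymptotic normality for a non-vanishing step]\label{fixed}
For every sufficiently small $\eps>0$ there is $\Delta_*>0$, depending on $\eps$ and on the true model, with the following property. If $\Delta_n\le\Delta_*$ and $T\to\infty$, then $\|\hat V_n-\Ip^{-1}\|\le\eps$ with probability tending to one, and
\[
\hat V_n^{-1/2}\sqrt T(\hat\theta_n-\ts)\ \xrightarrow{\ \mathcal L\ }\ \mathcal N(0,\Id).
\]
\end{thm}

For the lower bound, let $E_{\vartheta,u}$ denote expectation when the parameter is $\theta_n=\ts+\vartheta/\sqrt T$ and $L_t$ is replaced by $L_t+tu/\sqrt T$. The law of $X_0$ is unchanged. Let $\Lambda\ge0$ be a bounded, continuous, even function on $\R^p$ with convex sublevel sets.

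\begin{thm}[Lower bound]\label{lower}
Let $T\to\infty$.

(i) Any estimators $\check\theta_n$ based on the whole path $(X_t)_{t\le T}$ satisfy
\[
\lim_{H\to\infty}\liminf_{n\to\infty}\sup_{|\vartheta|,|u|\le H}E_{\vartheta,u}\Lambda\big(\sqrt T(\check\theta_n-\theta_n)\big)\ge\int\Lambda\,d\mathcal N(0,\Ip^{-1}).
\]
If $\Delta_n\to0$, then $\hat\theta_n$ achieves equality.

(ii) For estimators based on the discrete sample, the inequality remains true when the added drifts $tu/\sqrt T$ are replaced by independent compound Poisson processes whose L\'evy measures satisfy $\int|z|\nu'(dz)\le H/\sqrt T$.
\end{thm}

\begin{rem}
By (ii), the passage from $I$ to $\Ip$ is not caused by allowing a drift in $L$. It also occurs within the pure jump processes of finite variation considered in \cite{GLM}, once the intensity of the small jumps is left free. If $\int\gamma^\top a^{-1}\dot b\,\mu=0$, then $\Ip=I$. In that case neither the discreteness of the data nor ignorance of $L$ costs anything.
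\end{rem}

\section{Nonparametric estimation of the generator via spectral filtering}\label{S4}

The operator $A$ has compact resolvent (Lemma \ref{semi}). If no eigenvalue has modulus $\rho$, let $\Pi=\Pi_\rho$ be the Riesz projection of $A$ for the disc $|\lambda|<\rho$. It has finite rank and does not depend on $h$. Put
\[
P=P_h,\qquad R(\zeta)=(e^{h\zeta}-P)^{-1},\qquad y(\zeta)=R(\zeta)(\zeta-A)v,\qquad D_j=\partial_j+N_j .
\]
For $\beta\in C(\TT^d;\R^d)$ let $\dot P_\beta=\int_0^hP_t(\beta\cdot D)P_{h-t}\,dt$.

The first result gives an estimating equation with no discretization error.

\begin{prop}[Exact identity]\label{exact}
There is $h_0>0$ such that the following holds for all $m$, all $h\le h_0$ and all $\rho\le1/h$ for which $R(\zeta)$ exists on $|\zeta|=\rho$.
\begin{enumerate}
\item[(i)] $\oint R=\Pi$ and $\oint R(\zeta)(\zeta v-f_{\ts}-\chi\eta^\star)=0$.
\item[(ii)] $\Pi\oint R\dot P_\beta\,y=\Pi(\beta\cdot N)v$.
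\end{enumerate}
Moreover, if $m$ and $\rho$ are fixed and no eigenvalue of $A$ has modulus $\rho$, then $\sup_{|\zeta|=\rho}\|R(\zeta)\|\le C/h$ for all small $h$.
\end{prop}

\begin{prop}[Completeness]\label{complete}
For each $m$, the space $\bigcup_\rho\Ran\Pi_\rho^\top$ is dense in $\HH$. Consequently $\bigcap_\rho\ker\Pi_\rho=\{0\}$.
\end{prop}

For $g\in(\Ran\Pi^\top)^p$, define $\xi_g^\circ$ by \eqref{xi} with $R,\mu,y,P$ in place of $\tilde R,\tilde\mu,\tilde y,\tilde P$. Let $\mathcal C:\HH\to E_m\times\R^p$ be the real-linear map $\mathcal Cg=(\langle g,\chi\rangle,\re\langle g,\dot f\rangle)$. Expectations of functions of $(X_0,X_h)$ are always taken in the stationary regime. The next result shows that the spectral filter also does the work of a jump filter.

\begin{prop}[Nearly efficient weights]\label{oracle}
Let $\eps>0$. There are an integer $m$, a rational $\rho\ge1$ that is not the modulus of an eigenvalue, and $g^\circ\in(\Ran\Pi^\top)^p$ such that $\mathcal C$ maps $\Ran\Pi^\top$ onto $E_m\times\R^p$ and
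\[
\langle g^\circ,\chi\rangle=0,\qquad\re\langle g^\circ,\dot f\rangle=\Id,\qquad
\limsup_{h\to0}hE|\xi^\circ_{g^\circ}(X_0,X_h)|^2<\tr\Ip^{-1}+\eps .
\]
\end{prop}

We turn to the estimation of $P$, and assume from now on that $h\le h_0\le1$. The estimator uses only positions modulo $2\pi$ and increments. The $2J$ pilot pairs and the main segment of the path are separated by gaps of length at least $\ell^2$. By Lemma \ref{erg} and the Markov property, their joint law is within $CJe^{-c_0\ell^2}\to0$ in total variation of the law under which they are independent and stationary. This remains true if the increments of $M$ on the main segment are included. \emph{We work under this product law.}

Write $Z_n\prec z_n$ if $T^{-\eps}|Z_n|/z_n\to0$ in probability for every $\eps>0$. If $Z_n$ depends on $m\le\log\ell$, on an admissible pair, on $\zeta$ or on a feasible $g$, the supremum over these is understood. Let $\omega_n=T^{-s/(2s+d)}$. Since $s>d/2$, both $\sqrt T\omega_n^2$ and $K^{d/2}\omega_n$ tend to zero like a power of $T$.

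\begin{prop}[Pilot estimator]\label{pilot}
We have $\|\tilde\mu-\mu\|+\|\tilde P-P\|\prec\omega_n$. The norms of $P,P^\top,\tilde P,\tilde P^\top$ as operators from $L^2$ to $L^\infty$ are $\prec1$.
\end{prop}

\section{Examples}\label{S5}

\subsection{Additive jumps}
Let $dX=-\theta\sin X\,dt+dW+dL$, with $L$ a pure jump process. Theorem \ref{main} applies to stable jumps of any index and skewness, to singular L\'evy measures, and to jumps with no moments at all. Here $\Ip=\operatorname{Var}_\mu(\sin)$. If $L$ happens to be symmetric, then $\mu$ is even and $\Ip=I$.

For a non-reversible example take $d=2$, $\sigma=0$, $\Sigma$ positive definite and
\[
b(\theta,x)=\theta(\sin x_1\cos x_2,\,-\cos x_1\sin x_2)^\top .
\]
The drift is divergence free, so $\mu=1$ and the invariant law says nothing about $\theta$. Since $\int\dot b=0$, we have $\Ip=I=\frac14\tr\Sigma^{-1}$ for every $L$. Knowing the triplet of $L$ and observing the whole path would give no asymptotic gain over $\hat\theta_n$.

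\subsection{State-dependent jumps}
The scalar case covers the jump laws of Merton and Kou, variance gamma and normal inverse Gaussian jumps, and tempered $\alpha$-stable jumps with any $\alpha\in(0,2)$ and any asymmetry. For the last family, with periodic coefficients, $\Delta_n\to0$ takes the place of the conditions $\alpha<1$ and $n\Delta_n^{2-\alpha-\eps}\to0$.

The powers of $\ell$ in Section \ref{S3} were chosen to simplify the proofs. We have not studied the behaviour in finite samples.

\section{Proofs of main results}\label{S6}

\subsection{Proofs of Theorems \ref{main} and \ref{fixed}}

Fix $\eps>0$. We assume $\Delta_n\le\Delta_*$ for large $n$, where $\Delta_*$ is small enough for the two fixed pairs $(m,\rho)$ chosen in Steps 2 and 4. All statements hold with probability tending to one. Expectations are conditional on the pilot pairs, unless stated otherwise.

\medskip\noindent\emph{Step 1: resolvents.} By Proposition \ref{pilot} and a Neumann series, $R(\zeta)$ exists for every admissible pair, and
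\begin{equation}\label{res}
\|R\|\prec1,\qquad\|R-\tilde R\|+\|\Pi-\tilde\Pi\|\prec\omega_n,\qquad\|R-\tilde R-\tilde R(P-\tilde P)\tilde R\|\prec\omega_n^2 .
\end{equation}
Since $m\le\log\ell$, the quantities $|\eta^\star|$ and $\|\chi\|_\infty$ are $\prec1$. So are the sup norms of $f_\theta$ and of its first two derivatives in $\theta$. Proposition \ref{exact}(i) therefore gives
\begin{equation}\label{Utrue}
\|\tilde U(\ts,\eta^\star)\|\prec\omega_n .
\end{equation}
Conversely, consider a fixed pair such that $\rho\ge1$ is rational, no eigenvalue has modulus $\rho$, and $\eta\mapsto\Pi\chi\eta$ is injective. For small $\Delta_*$ we have $\rho\le1/h$ and $\|R\|\le C/h\le C\ell$. By Proposition \ref{pilot}, this pair is admissible.

\medskip\noindent\emph{Step 2: the preliminary estimators.} Take $m=1$ and let $\mathcal K$ be the closure in $\HH$ of the set of ratios
\[
\frac{f_\theta-f_{\ts}+\chi\eta}{|\theta-\ts|+|\eta|},\qquad(\theta,\eta)\in\Theta\times E_1,\quad(\theta,\eta)\ne(\ts,0).
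\]
Every sequence of ratios has a convergent subsequence. The limit is either $\dot f\vartheta+\chi\eta$ with $(\vartheta,\eta)\neq0$, or $t(f_\theta-f_{\ts})+\chi\eta$ with $\theta\ne\ts$ and $(t,\eta)\ne0$. So $\mathcal K$ is compact, and $0\notin\mathcal K$ by Assumption \ref{ident}. The closed subspaces $\ker\Pi_\rho$ decrease to $\{0\}$, so they miss $\mathcal K$ for large $\rho$. Hence there are a rational $\rho_0\ge1$ and $c_1>0$ with
\begin{equation}\label{stab}
\|\Pi_{\rho_0}(f_\theta-f_{\ts}+\chi\eta)\|\ge c_1(|\theta-\ts|+|\eta|)\qquad\text{for all }\theta,\eta .
\end{equation}
By Step 1 the pair $(1,\rho_0)$ is admissible. By \eqref{res}, inequality \eqref{stab} holds for $\tilde\Pi$ with the constant $c_1/2$.

The definition of $\tilde\theta$ and \eqref{Utrue} give $\|\tilde U(\tilde\theta,\tilde\eta)\|\prec\omega_n$ for all admissible pairs. Subtracting, we get
\[
\|\tilde\Pi(f_{\tilde\theta}-f_{\ts}+\chi(\tilde\eta-\eta^\star))\|\prec\omega_n .
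\]
We apply this first to $(1,\rho_0)$. We then apply it to every admissible pair, using the lower bound on $\tilde\Pi\chi$. The result is
\begin{equation}\label{prelim}
|\tilde\theta-\ts|+|\tilde\eta-\eta^\star|\prec\omega_n .
\end{equation}

\medskip\noindent\emph{Step 3: bounds on $\xi_g$.} We have $\tilde R=e^{-h\zeta}(1+\tilde P\tilde R)$ and $\oint e^{-h\zeta}=0$. Thus any $g\in\Ran\tilde\Pi^\top$ satisfies $g=\tilde P^\top\oint e^{-h\zeta}\tilde R^\top g$. With Proposition \ref{pilot}, these identities give
\begin{equation}\label{sup}
\|g\|_\infty+\|\tilde R^\top g\|_\infty\le C_n\|g\|,\qquad\|\tilde y\|_\infty+\|\tilde P\tilde y\|_\infty\le C_n,\qquad C_n\prec1 .
\end{equation}
The same holds without tildes. We draw three consequences.

First, each coordinate of $\xi_g(x,x')$ is a real-linear form in the corresponding $g_k$. Its norm is at most $C_n'(1+\|G(x'-x)\|)$, with $C_n'\prec1$. Represent this form by a vector $\Xi(x,x')$, and put $V_g=hE(\xi_g\xi_g^\top)(X_0,X_h)$. The second batch of pilot pairs is independent of the first, and $\|G(X_h-X_0)\|$ has bounded moments (Lemma \ref{semi}). Apply Chebyshev's inequality to the empirical mean of $\Xi\otimes\Xi$ over the second batch, in Hilbert--Schmidt norm. A union bound over at most $\ell^4$ pairs gives
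\begin{equation}\label{Vhat}
\|\tilde V_g-V_g\|\prec T^{-1/2}.
\end{equation}

Second, let $g$ be feasible and let $g'\in(\Ran\Pi^\top)^p$ satisfy $\|g-g'\|\prec\omega_n$. By \eqref{res} and \eqref{prelim}, the functions $\tilde R^\top g/\tilde\mu$, $\tilde y$, $\tilde P\tilde y$ differ from $R^\top g'/\mu$, $y$, $Py$ by $\prec\omega_n$ in $L^2$. By \eqref{sup} they differ by $\prec1$ in $L^\infty$, hence by $\prec\omega_n^{1/2}$ in $L^4$. H\"older's inequality gives
\begin{equation}\label{compare}
E|\xi_g-\xi^\circ_{g'}|^2(X_0,X_h)\prec\omega_n .
\end{equation}

Third, the conditional mean $\bar\xi_g(x)=E_x\xi_g(x,X_h)$ satisfies
\begin{equation}\label{bar}
\bar\xi_g=\tilde\mu^{-1}\re\oint(\tilde R^\top g)^\top(P-\tilde P)\tilde y,\qquad\|\bar\xi_g\|\prec\omega_n .
\end{equation}

\medskip\noindent\emph{Step 4: the selected variance.} Take $m,\rho,g^\circ$ from Proposition \ref{oracle}. Since $\mathcal C$ is onto on $\Ran\Pi^\top$, the map $\eta\mapsto\Pi\chi\eta$ is injective, and the pair is admissible. On the fixed finite-dimensional space $\Ran\Pi^\top$, the map
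\[
g\mapsto\big(\langle\tilde\Pi^\top g,\chi\rangle,\ \re\langle\tilde\Pi^\top g,\dot f_{\tilde\theta}\rangle\big)
\]
differs from the surjection $\mathcal C$ by $\prec\omega_n$. So there is a feasible $g$ with $\|g-g^\circ\|\prec\omega_n$. By \eqref{Vhat}, \eqref{compare} and the choice of $\hat g$, the matrix $V=V_{\hat g}$ satisfies, for small $\Delta_*$,
\begin{equation}\label{upper}
\tr V\le\tr\Ip^{-1}+\eps+o_P(1).
\end{equation}

We now compare $\xi_{\hat g}$ with the efficient score $Z=\int_0^h\Phi(X_t)dM_t$. By \eqref{Phi}, $EZZ^\top=h\Ip^{-1}$. Let $\beta_k$ be the $k$th column of $a\Phi^\top=\dot b_\perp\Ip^{-1}$. For smooth $u$, the martingale $G(X_t-x)(P_{h-t}u)(X_t)$ has continuous part $\int G(X_t-x)\sum_j(D_jP_{h-t}u)(X_t)\,dM^j_t$. Therefore
\[
E_x[G(X_h-x)u(X_h)Z_k]=\dot P_{\beta_k}u(x).
\]
By uniform approximation this extends, for almost every $x$, to continuous $u$, and in particular to $u=y(\zeta)$. With $g'=\Pi^\top\hat g$, Proposition \ref{exact}(ii) yields
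\[
E[\xi^\circ_{g'}Z_k]=\re\Big\langle g',\oint R\dot P_{\beta_k}y\Big\rangle=\re\langle g',(\beta_k\cdot N)v\rangle .
\]
The vector $(\beta_k\cdot N)v$ is the $k$th column of $\dot f\Ip^{-1}$, plus a term $\chi\eta$ with $|\eta|\prec1$. Feasibility of $\hat g$, \eqref{res}, \eqref{prelim} and \eqref{compare} give $E[\xi_{\hat g}Z^\top]=\Ip^{-1}+o_P(1)$.

Put $\xi'=\xi_{\hat g}(X_0,X_h)-\bar\xi_{\hat g}(X_0)$. Using \eqref{bar} we obtain
\begin{equation}\label{pyth}
h^{-1}E\big[(h\xi'-Z)(h\xi'-Z)^\top\big]=V-\Ip^{-1}+o_P(1).
\end{equation}
The left side is positive semidefinite. By \eqref{upper} its trace is at most $\eps+o_P(1)$. Together with \eqref{Vhat}, this shows that
\begin{equation}\label{Vclose}
\|V-\Ip^{-1}\|\le\eps+o_P(1),\qquad\hat V_n-V=o_P(1).
\end{equation}

\medskip\noindent\emph{Step 5: expansion of the estimator.} Pair the identity of Proposition \ref{exact}(i) with $\hat g$. Expand $R$ by \eqref{res}. By \eqref{prelim},
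\[
\zeta v-f_{\ts}-\chi\eta^\star=(\zeta v-f_{\tilde\theta}-\chi\tilde\eta)+\dot f_{\tilde\theta}(\tilde\theta-\ts)+\chi(\tilde\eta-\eta^\star)
\]
up to an error $\prec\omega_n^2$. Now use $\tilde\Pi^\top\hat g=\hat g$ and the two linear constraints on $\hat g$. The term in $\tilde\eta-\eta^\star$ vanishes, and we find
\[
\re\langle\hat g,\tilde U(\tilde\theta,\tilde\eta)\rangle+(\tilde\theta-\ts)+\re\oint\langle\tilde R^\top\hat g,(P-\tilde P)\tilde y\rangle\prec\omega_n^2 .
\]
By \eqref{bar} the last term on the left equals $\int\bar\xi_{\hat g}\tilde\mu$. This differs from $\int\bar\xi_{\hat g}\mu$ by $\prec\omega_n^2$. By Lemma \ref{erg}, the average of $\bar\xi_{\hat g}(X_{i-1}')$ over the main sample has variance at most $C\|\bar\xi_{\hat g}\|^2/(n'h)\prec\omega_n^2/T$.

Let $\xi_i'=\xi_{\hat g}(X_{i-1}',X_i')-\bar\xi_{\hat g}(X_{i-1}')$. Substituting in \eqref{est} and using $\sqrt T\omega_n^2\to0$, we get
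\begin{equation}\label{expansion}
\sqrt T(\hat\theta_n-\ts)=\frac1{\sqrt T}\sum_{i=1}^{n'}h\xi_i'+o_P(1).
\end{equation}
Here we replaced $T/(n'h)$ by $1$. This is allowed because the $\xi_i'$ are martingale differences and $V$ is bounded in probability.

\medskip\noindent\emph{Step 6: conclusion.} We have $E|\xi_i'|^4\prec1$, so Lyapunov's condition holds for the sum in \eqref{expansion}. Its predictable covariance has mean $V+o_P(1)$. By Lemma \ref{erg}, the variance of this covariance is $\prec1/T$. The martingale central limit theorem, applied conditionally on the pilot pairs, and \eqref{Vclose} give Theorem \ref{fixed}, with $2\eps$ in place of $\eps$.

If $\Delta_n\to0$, the above holds for every $\eps$. Let $Z_{(i)}$ be the integral of $\Phi(X)dM$ over the $i$th interval of the main sample. By \eqref{pyth} and \eqref{Vclose}, the martingale $T^{-1/2}\sum_i(h\xi_i'-Z_{(i)})$ tends to zero in probability. The part of $[0,T]$ outside the main segment has length $o(T)$. This proves the expansion in Theorem \ref{main}. The limit law follows from \eqref{Phi}, Lemma \ref{erg} and the central limit theorem for continuous martingales. \qed

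\subsection{Proof of Theorem \ref{lower}}

(i) The alternative changes the drift of $X$ by $T^{-1/2}(\beta+o(1))$, uniformly in $x$, where $\beta=\dot b\vartheta+\gamma u$. By Girsanov's theorem and Lemma \ref{erg} it is obtained by a change of measure with logarithmic density
\[
\frac1{\sqrt T}\int_0^T(\beta^\top a^{-1})(X_t)\,dM_t-\frac12\int\beta^\top a^{-1}\beta\,\mu+o_P(1).
\]
This also holds along convergent sequences $(\vartheta_n,u_n)$. So the experiment is locally asymptotically normal. The inverse of its information matrix has $\theta$-block $\Ip^{-1}$. The inequality is then the local asymptotic minimax theorem \cite[Theorem 3.11.5]{VW}.

By \eqref{Phi}, $\int\Phi\beta\,\mu=\vartheta$. Theorem \ref{main} and Le Cam's third lemma show that $\sqrt T(\hat\theta_n-\theta_n)\to\mathcal N(0,\Ip^{-1})$ along every convergent sequence of alternatives. This gives equality.

(ii) Fix $n,\vartheta,u$ and put $u'=u/\sqrt T$. Replace the added drift $tu'$ by a Poisson process with rate $1/\delta$ and jumps $\delta u'$. Its L\'evy measure satisfies $\int|z|\nu'(dz)=|u'|$. Since $\Lambda$ is bounded, it suffices to show that the law of the sample converges in total variation as $\delta\to0$.

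We use the notation of Lemma \ref{semi} with $m=0$. The two generators differ by $\delta^{-1}(\tau_{\delta u'}-1-\delta(\gamma u')\cdot D)$. This operator has norm $O(\delta)$ from $H^{r+2}$ to $H^r$. That follows from the Fourier representation in the additive case and from \eqref{small} in the scalar case. Hence the semigroups at any positive time converge in norm from $H^r$ to $H^{r+2}$, and by composition from $H^{-s}$ to $H^s$. So the transition densities modulo $2\pi$ converge uniformly.

The same argument applies modulo $2\pi k$ for every integer $k\ge1$. The increments are tight, uniformly in $\delta$ and in the starting point. Therefore the transition probabilities on $\R^d$ converge in total variation, uniformly in the starting point. \qed

\section{Proofs for spectral filtering}\label{S7}

We use the spectral mapping theorem for analytic semigroups: the non-zero spectrum of $P_h$ is $\exp(h\operatorname{spec}A)$, and the growth bound equals the spectral bound \cite[Corollary IV.3.12]{EN}. It also applies on the kernel of a Riesz projection.

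\begin{proof}[Proof of Proposition \ref{exact}]
Let $h_0=\min(1,4/C_0)$, with $C_0$ from Lemma \ref{semi}(ii). Suppose that $\lambda$ is an eigenvalue of $A$ and $e^{h\lambda}=e^{h\zeta}$ with $|\zeta|\le\rho$. Then $|\re\lambda|\le1/h$, so $|\im\lambda|\le5/h$. Thus $|\im(\lambda-\zeta)|\le6/h<2\pi/h$, and $\lambda=\zeta$.

It follows that $R(\zeta)(1-\Pi)$ is holomorphic on the closed disc. On the finite-dimensional space $\Ran\Pi$, the change of variable $z=e^{h\zeta}$ shows that $\oint R$ is the identity. Hence $\oint R=\Pi$. The functions
\[
\frac{\zeta-\lambda}{e^{h\zeta}-e^{h\lambda}}\qquad\text{and}\qquad\frac{e^{t\lambda}-e^{t\zeta}}{e^{h\zeta}-e^{h\lambda}}
\]
are jointly holomorphic for $|\zeta|,|\lambda|\le\rho$. So $y(\zeta)$ and $\Pi R(\zeta)(P_t-e^{t\zeta})$ extend holomorphically to the disc. Cauchy's theorem gives $\oint y=0$, which is (i) by \eqref{Av}.

For (ii), note that $\|(\beta\cdot D)P_{h-t}\|\le C(h-t)^{-1/2}$ is integrable in $t$. By Cauchy's theorem we may replace $P_t$ by $e^{t\zeta}$:
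\[
\Pi\oint R\dot P_\beta y=\oint\Pi R\,(\beta\cdot D)\int_0^he^{t\zeta}P_{h-t}\,y(\zeta)\,dt .
\]
Since $\int_0^he^{t\zeta}P_{h-t}(\zeta-A)v\,dt=(e^{h\zeta}-P)v$, the inner integral equals $v$. As $D_jv=N_jv$, this proves (ii).

For the last claim, let $\Pi'$ be the Riesz projection of $A$ for $\re\lambda\ge-\rho-2$. It has finite rank. On its range, $(e^{h\zeta}-P)/h\to\zeta-A$ uniformly on the circle, and the limit is invertible. On its kernel, $\|P_t\|\le Ce^{-(\rho+1)t}$. There the series $R(\zeta)=\sum_{k\ge0}e^{-(k+1)h\zeta}P_{kh}$ has norm at most $C/h$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{complete}]
Keldysh's theorem \cite[Theorem V.8.1]{GK} reads as follows. Let $F$ be an injective self-adjoint operator in some Schatten class, and let $F_1$ be compact with $1+F_1$ invertible. Then the root vectors of $F(1+F_1)$ span a dense subspace.

Write $A=-A_0+B$ as in Lemma \ref{semi}(ii), and put $F=(\lambda_0+A_0)^{-1}$ with $\lambda_0$ large. This operator maps $L^2$ into $H^2$, so it is in a Schatten class. Moreover
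\[
(\lambda_0-A)^{-1}=F(1-BF)^{-1}=F(1+F_1),
\]
with $F_1$ compact and $1+F_1$ invertible. The Hilbert adjoint $(1+F_1^*)F$ is similar to $F(1+F_1^*)$, so its root vectors are complete. Their complex conjugates are the root vectors of $A^\top$, which span $\bigcup_\rho\Ran\Pi_\rho^\top$. Finally, $\ker\Pi_\rho$ is the annihilator of $\Ran\Pi_\rho^\top$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{oracle}]
\emph{Ideal weights.} For $g\in\HH^p$ put $k_g(x,z)=\mu(x)^{-1}\re\,g(x)^\top(G(z)-1)v$ and
\[
\mathcal V(g)=\int\Big[\tr\big(\partial_zk_g\,a\,\partial_zk_g^\top\big)(x,0)+\int|k_g(x,\gamma(x)z)|^2\nu(dz)\Big]\mu(x)\,dx .
\]
For fixed $m$ this is a continuous quadratic form on $\HH^p$.

In the additive case let $\phi_j(z)=\sin(mz_j)/m$ and $g^\star=\mu\Phi^\top/(im)$. By dominated convergence, $\int|\phi|^2d\nu\to0$ as $m\to\infty$.

In the scalar case the finite measure $\delta_0+z^2\nu(dz)$ has an exponential moment. So polynomials are dense in its $L^2$ space. Approximating $\mathbf 1_{\{0\}}$, normalizing and multiplying by $z$, we find a real polynomial $\phi(z)=\sum_{l=1}^m\phi_lz^l$ with $\phi_1=1$ and $\int\phi^2d\nu$ as small as we wish. Put $\phi_0=0$, and let the $l$th row of $g^\star$ be $m^ll!\,\phi_l\gamma^{1-l}\mu\Phi^\top$.

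In both cases $k_{g^\star}(x,z)=\Phi\gamma\,\phi(\gamma^{-1}z)$. By \eqref{Phi},
\[
\langle g^\star,\chi\rangle=0,\qquad\re\langle g^\star,\dot f\rangle=\Id,\qquad\mathcal V(g^\star)\le\tr\Ip^{-1}+C\int|\phi|^2d\nu,
\]
with $C$ independent of $\phi$. Fix $m$ and $\phi$ so that $\mathcal V(g^\star)<\tr\Ip^{-1}+\eps$.

\emph{Slow weights.} By Assumption \ref{ident} the map $(\vartheta,\eta)\mapsto\dot f\vartheta+\chi\eta$ is injective on $\R^p\times E_m$. So $\mathcal C$ is onto. By Proposition \ref{complete} it is already onto on $\Ran\Pi_{\rho_1}^\top$ for some $\rho_1$. Approximate $g^\star$ by an element of $(\Ran\Pi_\rho^\top)^p$ with $\rho\ge\rho_1$ large and rational. Then restore the constraints by a small correction in $(\Ran\Pi_{\rho_1}^\top)^p$. This gives $g^\circ$ satisfying the constraints, with $\mathcal V(g^\circ)<\tr\Ip^{-1}+\eps$.

\emph{The limit $h\to0$.} Now $m,\rho,g^\circ$ are fixed, and all bounds are uniform in $|\zeta|=\rho$. Put $w=hy-v$. Then
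\[
w=R\,w_0,\qquad w_0=\int_0^h(P_t-1)Av\,dt-(e^{h\zeta}-1-h\zeta)v .
\]
By \eqref{Av}, $Av\in H^1$. For $u\in H^1$, with $S$ the Fourier cut-off at $t^{-1/2}$,
\[
\|(P_t-1)u\|\le Ct\|Su\|_{H^2}+C\|u-Su\|=o(\sqrt t).
\]
Hence $\|w_0\|=o(h^{3/2})$ and $\|w\|=o(h^{1/2})$. We claim that
\begin{equation}\label{wsmall}
E|G(X_h-X_0)w(X_h)|^2=o(h).
\end{equation}
In the additive case $G$ is unitary and this is clear. In the scalar case we use $w=e^{-h\zeta}(w_0+Pw)$. Here $\|w_0\|_\infty=O(h)$ and $\|Pw\|_\infty\le C\|Pw\|_{H^1}\le Ch^{-1/2}\|w\|$, so $\|w\|_\infty\to0$. Since $E\|G(X_h-X_0)-1\|^2=O(h)$, \eqref{wsmall} follows.

The space $\Ran\Pi^\top$ is finite-dimensional and invariant under $R^\top$. It consists of continuous functions, because it lies in the range of $P_1^\top$. So $\|R^\top g^\circ\|_\infty\le C/h$, while $\oint$ has total variation $O(h)$. Also $\oint R^\top g^\circ=g^\circ$.

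Now insert $hy=v+w$ in the definition of $\xi^\circ_{g^\circ}$. The variable $h\xi^\circ_{g^\circ}(X_0,X_h)$ is the centring, given $X_0$, of
\[
k_{g^\circ}(X_0,X_h-X_0)+\re\oint\frac{(R^\top g^\circ)(X_0)^\top}{\mu(X_0)}\,G(X_h-X_0)w(X_h).
\]
Centring does not increase the $L^2$ norm. By \eqref{wsmall} the second term is $o(\sqrt h)$ in $L^2$. By Dynkin's formula, $h^{-1}E|k_{g^\circ}(X_0,X_h-X_0)|^2\to\mathcal V(g^\circ)$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pilot}]
Let $K_1=(2K+1)^d$, so that $K_1/J\prec\omega_n^2$. The untruncated density estimator has mean squared $L^2$ error at most $K_1/J+CK^{-2s}$. For large $n$ we have $\mu\ge1/\ell$, and the truncation then only reduces the error. Thus $\|\tilde\mu-\mu\|\prec\omega_n$.

Put $Q=\mu P$. By Lemma \ref{semi}(i), and because $H^s$ is an algebra, $P$, $Q$ and their transposes have norm $\prec1$ from $H^{-s}$ to $H^s\subset L^\infty$. We have $E\tilde Q=S_KQS_K$, so $\|E\tilde Q-Q\|\prec K^{-s}\le\omega_n$.

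Let $\mathbf e(x)=(e^{ik\cdot x})_{|k|_\infty\le K}$. In the Fourier basis, $\tilde Q$ is the average of the independent matrices
\[
Z_j=G(Y_j'-Y_j)\otimes\overline{\mathbf e(Y_j)}\,\mathbf e(Y_j')^\top .
\]
Fix $\eps>0$ and replace $Z_j$ by zero if $\|G(Y_j'-Y_j)\|>T^\eps$. By Lemma \ref{semi}(iii), this changes no term with probability tending to one, and it changes the mean by $O(1/T)$. After truncation $\|Z_j\|\le T^\eps K_1$. Since $Y_j$ and $Y_j'$ have the bounded density $\mu$, we also have $\|EZ_jZ_j^*\|+\|EZ_j^*Z_j\|\le CT^{2\eps}K_1$.

The matrix Bernstein inequality \cite[Theorem 1.6]{Tr} applies to independent centred $k\times k$ matrices of norm at most $\mathsf b$, whose two variance matrices have sums of norm at most $\mathsf v$. It states that the norm of their sum exceeds $t$ with probability at most $2k\exp(-t^2/(2\mathsf v+2\mathsf bt/3))$. As $\eps$ is arbitrary, it gives
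\[
\|\tilde Q-E\tilde Q\|\prec(K_1/J)^{1/2}+K_1/J\prec\omega_n .
\]
The range of $\tilde Q-E\tilde Q$ consists of trigonometric polynomials of degree at most $K$. So its norm from $L^2$ to $L^\infty$ is $\prec K^{d/2}\omega_n\le1$, and the same holds for its transpose. Since $1/\tilde\mu\le\ell$, this gives the bounds from $L^2$ to $L^\infty$ for $\tilde P$ and $\tilde P^\top$. Finally,
\[
\tilde P-P=\tilde\mu^{-1}(\tilde Q-Q)+\tilde\mu^{-1}(\mu-\tilde\mu)P ,
\]
and the last term has norm at most $\ell\|\mu-\tilde\mu\|\,\|P\|_{L^2\to L^\infty}\prec\omega_n$.
\end{proof}

\section{Auxiliary results}\label{S8}

We allow $m=0$, meaning $E_0=\C$ and $G=1$. Then $P_t$ is the transition semigroup of $X$ modulo $2\pi$. We write $\|\cdot\|_r$ for the norm of $H^r=H^r(\TT^d;E_m)$.

\begin{lem}\label{semi}
The constants below do not depend on $m$.
\begin{enumerate}
\item[(i)] For each integer $r\in[-s,s-1]$, $P_t$ defines a strongly continuous analytic semigroup on $H^r$ whose generator has domain $H^{r+2}$. For $0<t\le1$,
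\[
\|P_t\|_{H^{-s}\to H^s}\le C(1+m)^{2s}t^{-s}.
\]
For smooth $u$, the function $(t,x)\mapsto P_tu(x)$ is $C^{1,2}$ on $t>0$.
\item[(ii)] On $\HH$ we have $A=-A_0+B$, where $A_0\ge0$ is self-adjoint with domain $H^2$ and $B:H^2\to\HH$ is compact. The spectrum of $A$ lies in $\{|\im\lambda|\le C_0+|\re\lambda|\}$.
\item[(iii)] For every $q\ge1$, $\sup_{x,\,t\le1}E_x\|G(X_t-x)\|^q\le C_q$.
\end{enumerate}
\end{lem}

\begin{proof}
In the additive case $G$ is unitary. On the $j$th coordinate, $P_t$ is the semigroup for $m=0$ conjugated by multiplication with $e^{imx_j}$. This multiplication is unitary on $L^2$ and has norm at most $C(1+m)^s$ on $H^{\pm s}$. So in this case it suffices to treat $m=0$.

In the scalar case $\|N_1\|\le1/m$ for $m\ge1$, and $G(z)$ is a polynomial of degree $m$. Hence $\sup_m\|G(z)\|\le C_\delta e^{\delta|z|}$ for every $\delta>0$. The coefficients of \eqref{sde} are bounded, so $X_t-x$ has an exponential moment, uniformly in $x$ and $t\le1$. This proves (iii), and it makes the estimates below uniform in $m$.

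Put $\tau_zu(x)=G(\gamma(x)z)\,u(x+\gamma(x)z)$ and $b=b(\ts,\cdot)$. Define
\[
A=\tfrac12\sum_{j,k}a_{jk}D_jD_k+(b+\gamma c)\cdot D+\mathcal J,\qquad
\mathcal J=\int\big(\tau_z-1-\mathbf 1_{|z|\le1}(\gamma z)\cdot D\big)\nu(dz).
\]
Let $A_0=-\frac12\operatorname{div}(a\nabla)$, acting on each coordinate, and $B=A+A_0$. By elliptic regularity \cite[Theorem 8.10]{GT} and duality, $\|(1+A_0)^{r/2}u\|$ is equivalent to $\|u\|_r$ for integers $|r|\le s+1$. We claim that, for $-s\le r\le s-1$ and every $\eps>0$,
\begin{equation}\label{relative}
\|Bu\|_r\le\eps\|u\|_{r+2}+C_\eps\|u\|_r .
\end{equation}

The operator $B-\mathcal J$ is a sum of scalar differential operators of order at most one, multiplied by powers of the $N_j$. Their coefficients lie in $W^{s-1,\infty}$. These scalar operators are compact from $H^{r+2}$ to $H^r$, so they satisfy \eqref{relative}. In the additive case $\mathcal J$ is a Fourier multiplier with symbol $o(|k|^2)$, and \eqref{relative} follows.

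In the scalar case $r\in\{-1,0\}$. For small $|z|$ the map $T_z(x)=x+\gamma(x)z$ is a homeomorphism of the circle with $|T_z'-1|\le C|z|\le1/2$. So $\tau_z$ is bounded on $L^2$. Since $\partial_z\tau_z=\gamma\tau_zD$, we get $\|(\tau_z-1)u\|\le C|z|\,\|u\|_1$. The formula
\[
\tau_z^\top g=\big(G(\gamma z)^\top g/T_z'\big)\circ T_z^{-1}
\]
and a change of variable give the same bound for $\tau_z^\top-1$. Therefore $\tau_z-1$ has norm $O(|z|)$ from $H^{r+1}$ to $H^r$ for both values of $r$. From $\tau_z-1-z\gamma D=\gamma\int_0^z(\tau_{z'}-1)D\,dz'$ we obtain
\begin{equation}\label{small}
\|(\tau_z-1-z\gamma D)u\|_r\le Cz^2\|u\|_{r+2}.
\end{equation}
So the jumps $|z|\le\delta$ contribute at most $C\int_{|z|\le\delta}z^2\nu(dz)\,\|u\|_{r+2}$ to $\|\mathcal Ju\|_r$. The other jumps contribute a differential operator of order one, and the term $\int_{|z|>\delta}\tau_zu\,\nu(dz)$. The $L^2$ norm of the latter is at most $C_\delta\|u\|_\infty\le C_\delta'\|u\|_{3/4}$. Interpolation completes the proof of \eqref{relative}.

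By \eqref{relative}, $B$ is compact from $H^{r+2}$ to $H^r$. A Neumann series around $(\lambda+A_0)^{-1}$ gives
\[
|\lambda|\,\|(\lambda-A)^{-1}u\|_r+\|(\lambda-A)^{-1}u\|_{r+2}\le C\|u\|_r\qquad\text{for }|\lambda|\ge C_0,\ |\arg\lambda|\le7\pi/8 .
\]
This proves (ii). It also shows that $A$ generates consistent analytic semigroups on the spaces $H^r$, with $\|e^{tA}\|_{H^r\to H^{r+2}}\le C/t$ for $t\le1$. Composing $s$ of these bounds gives the bound in (i) for $e^{tA}$.

It remains to identify $e^{tA}$ with $P_t$. The commutator $[D_j,A]$ maps $H^{s+1}$ into $H^{s-1}$. For the differential part this is clear. In the additive case $[D_j,\mathcal J]=0$. In the scalar case
\[
[D,\mathcal J]=\gamma'\int z(\tau_z-\mathbf 1_{|z|\le1})D\,\nu(dz),
\]
and the bounds above apply. Let $u$ be smooth and $u_t=e^{tA}u$. For $t>0$ both $u_t$ and $Au_t$ are in $H^{s+1}$. Hence $AD_ju_t\in H^{s-1}$, and so $D_ju_t\in H^{s+1}$, continuously in $t$. Thus $u_t\in H^{s+2}\subset C^2$. Also $u_t\to u$ uniformly as $t\to0$. It\^o's formula and (iii) show that $t'\mapsto G(X_{t'}-x)u_{t-t'}(X_{t'})$ is a martingale on $[0,t]$. Therefore $P_tu=u_t$.
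\end{proof}

\begin{proof}[Proof of Lemma \ref{erg}]
Take $m=0$. Finite measures belong to $H^{-s}$, so by Lemma \ref{semi} there is a continuous transition density $p_t(x,x')$. The process is Feller on a compact space and thus has an invariant law $\mu$. Moreover $\mu=P_1^\top\mu\in H^s$.

Fix $x,x'$. By Girsanov's theorem, the law of $X$ on $[0,t]$ started at $x$ is equivalent to the law obtained by adding $(x'-x)/t$ to the drift. Under the latter law $X_t\to x'$ in probability as $t\to0$. So every non-empty open set $U$ satisfies $\int_0^1P_t\mathbf 1_U(x)\,dt>0$ for all $x$, and hence $\mu(U)>0$. Thus $\{\mu>0\}$ is dense.

Suppose that $\mu(x')=0$. By invariance, $p_t(\cdot,x')$ vanishes on this dense set, hence everywhere. Then $P_t^\top1(x')=0$ for all $t>0$. This is impossible, since $P_t^\top1\to1$ in $H^s$ as $t\to0$. So $\mu$ is bounded below.

For real $u\in C^2$ we have $A(u^2)-2uAu\ge\nabla u^\top a\nabla u$ and $\int A(u^2)\mu=0$. The Poincar\'e inequality on $\TT^d$ then gives
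\[
\frac d{dt}\operatorname{Var}_\mu(P_tf)\le-c_0\operatorname{Var}_\mu(P_tf)
\]
for smooth $f$. This yields the first bound, for all $f\in L^2$ by density. The second bound follows, after decreasing $c_0$, because $P_1$ maps $L^2$ into $L^\infty$. It implies that $\mu$ is unique.
\end{proof}

\end{document}
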